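\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\FO}{\mathbb{F}O}
\newcommand{\Tr}{\operatorname{Tr}}
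\newcommand{\id}{\mathord{\operatorname{id}}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Asymptotic freeness for the radial subalgebra]{Asymptotic freeness and amenable absorption for the radial subalgebra in free quantum group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the radial MASA $A$ of the orthogonal free quantum group factor $M=\Ll(\FO_N)$ is maximal amenable for every $N\geq 3$, and that it contains each amenable subalgebra having a diffuse intersection with it. Both facts follow from an extension of the Asymptotic Orthogonality Property to words of arbitrary length: the relative commutant in $M^\omega$ of any diffuse subalgebra of $A^\omega$ is free from $M$ over $A$. We also show that the quantum R\u adulescu basis of Vergnioux and Wang is a Riesz basis for every $N\geq 3$, with absolute constants.
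\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Wang's orthogonal free quantum group $\FO_N$ \cite{Wan95} is described by the universal unital $C^*$-algebra generated by the entries of a unitary $N\times N$ matrix $u=(u_{i,j})$ with $u_{i,j}^*=u_{i,j}$. Its Haar state $h$ is a trace, and the corresponding GNS construction produces a von Neumann algebra $M=\Ll(\FO_N)$. When $N\geq 3$ this is a non-amenable II$_1$ factor \cite{Ban97,VV07}. It resembles the free group factors in many respects without being one of them \cite{BV18}.

The character $\chi_1=\sum_i u_{i,i}$ generates the \emph{radial subalgebra} $A\subset M$. Freslon and Vergnioux \cite{FV16} proved that $A$ is a mixing maximal abelian subalgebra (MASA) for all $N\geq 3$. Vergnioux and Wang \cite{VW24} then established the Asymptotic Orthogonality Property (AOP) for $A$, and hence its maximal amenability, provided that $N$ exceeds a constant $N_0$ which their proof does not make explicit. The AOP was introduced by Popa \cite{Pop83} for the generator MASA of a free group factor, and was proved for the radial MASA of such a factor in \cite{CFRW10}.

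\bigskip

In this article we remove the restriction on $N$ and replace orthogonality by freeness. We fix a free ultrafilter $\omega$ on $\NN$, and write $M^\omega$ for the tracial ultrapower and $E_A$ for the trace-preserving conditional expectation onto $A$. The following theorem is proved at the end of Section~\ref{sec_loc}.

\begin{introtheorem}\label{thm_main}
  Let $N\geq 3$ and let $B\subset A^\omega$ be a diffuse von Neumann subalgebra. Then $B'\cap M^\omega$ and $M$ are free with amalgamation over $A$. In other words, $E_A(x_1\cdots x_n)=0$ whenever $x_1,\dots,x_n$ are orthogonal to $A$ and belong alternately to $B'\cap M^\omega$ and to $M$.

  In particular $A\subset M$ has the Asymptotic Orthogonality Property for every $N\geq 3$: if $y\in A^\bot\cap M$, and $(z_r)_r$ is a bounded sequence in $A^\bot\cap M$ with $\|[a,z_r]\|_2\to_\omega 0$ for all $a\in A$, then $(yz_r\mid z_ry)\to_\omega 0$.
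\end{introtheorem}

The last assertion concerns $B=A$ and the single word $z^*y^*zy$. For $N\geq N_0$ it is the main theorem of \cite{VW24}. Allowing arbitrary diffuse subalgebras $B$ gives more than maximal amenability.

\begin{introcorollary}\label{crl_main}
  Let $N\geq 3$. If $Q\subset M$ is an amenable von Neumann subalgebra and $Q\cap A$ is diffuse, then $Q\subset A$. In particular $A$ is maximal amenable.
\end{introcorollary}

\begin{proof}
  The algebra $Q$ is diffuse, and hyperfinite by \cite{Con76}. Its type I part has diffuse center, and its type II$_1$ part is the tensor product of an abelian algebra with the hyperfinite II$_1$ factor. Hence $Q$ contains a weakly null, asymptotically central sequence of unitaries. It defines a unitary $z\in Q'\cap M^\omega$ orthogonal to $M$, which commutes with $B=Q\cap A$.

  Take $y\in Q$ and put $y^\circ=y-E_A(y)$. Then $y^\circ z=zy^\circ+z'$, where $z'=[z,E_A(y)]$ belongs to $B'\cap M^\omega$ and is orthogonal to $A$. Theorem~\ref{thm_main} gives $\|y^\circ\|_2^2=(y^\circ z\mid zy^\circ)+(y^\circ z\mid z')=0$.
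\end{proof}

The range of $N$ is optimal, since $\Ll(\FO_2)$ is amenable and strictly larger than $A$. To our knowledge, the absorption property and the freeness statement were not known for any value of $N$.

Corollary~\ref{crl_main} is the quantum counterpart of Wen's theorem \cite{Wen16} on the radial MASA of a free group factor; see \cite{Hou15} for free products. Theorem~\ref{thm_main} is modelled on the freeness results of Houdayer and Ioana \cite{HI23} for ultrapowers of free products. For a hyperbolically embedded subgroup $\Lambda$ of a group $\Gamma$, amenable absorption and the freeness of $\Ll(\Lambda)^\omega$ and $\Ll(\Gamma)$ over $\Ll(\Lambda)$ were obtained in \cite{ACFI26}. In the free group case, Shlyakhtenko \cite{Shl26} has recently shown that the radial MASA is freely complemented. No such decomposition is to be expected for $M$, which is strongly $1$-bounded \cite{BV18}. We do not address the Peterson--Thom problem for amenable subalgebras of $M$ that are unrelated to $A$.

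The size of $N$ enters \cite{VW24} through a family of vectors $w_{i,j}$, analogous to R\u adulescu's basis, which is shown there to be a Riesz basis of $L^2(M)\ominus L^2(A)$ for large $N$. Numerical evidence led the authors to expect that no such restriction is needed \cite[Remark~3.11]{VW24}. We do not use this family to prove Theorem~\ref{thm_main}, but our method confirms their expectation for all the quantum groups $\FO_N$, $N\geq 3$. The notation is recalled in Section~\ref{sec_gram}.

\begin{introtheorem}\label{thm_riesz}
  For every $N\geq 3$ the family $(w_{i,j})$, $w\in W$, $i,j\in\NN$, is a Riesz basis of $L^2(M)\ominus L^2(A)$. Its Gram matrix $G$ satisfies $\frac1{20}\leq G\leq 4$.
\end{introtheorem}

\bigskip

Our starting point is the decomposition $\chi_1=L+L^*$ on $H=L^2(M)$, where $L$ raises the length by one. We show in Section~\ref{sec_creation} that $L$ satisfies an exact oscillator relation. The kernel of $1-LL^*$ in the ultrapower $H^\omega$, together with the constants, is a subspace $\Ee$ which one can think of as the space of vectors beginning with a long radial prefix. Theorem~\ref{thm_main} follows by a ping-pong argument from three facts:
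\begin{enumerate}
\item an element of $A^\bot\cap M$ sends $\Ee\cap M^\omega$ into $\Ee^\bot$;
\item an element $z\in M^\bot\cap M^\omega$ with $z,z^*\in\Ee$ sends $\Ee^\bot\cap M^\omega$ into $\Ee$;
\item the relative commutant $B'\cap M^\omega$ is contained in $\Ee$.
\end{enumerate}

Fact (1), proved in Section~\ref{sec_compression}, is an algebraic consequence of Wenzl's recursion relation. Fact (2) is proved in Section~\ref{sec_products} by a double commutator estimate. This estimate is inspired by the Cotlar identity of Mei and Ricard \cite{MR17}, on which \cite{HI23} also depends, but we need no $L^p$ theory. For (3), the oscillator relation shows that $[\chi_1,L]$ is positive, and in Section~\ref{sec_loc} we apply the positive commutator and smoothness techniques of Putnam and Kato \cite{Put67,Kat66,Kat68}. The idea of locating the support of central vectors at infinity is in the spirit of \cite{Pop83} and \cite{BC15}. Finally, Section~\ref{sec_gram} deduces Theorem~\ref{thm_riesz} from the oscillator relation and the structure constants computed in \cite{VW24}.

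\section{Preliminaries}
\label{sec_prelim}

Throughout, $N\geq 3$ and $q\in\left]0,1\right[$ is given by $q+q^{-1}=N$, so that $q^2<1/6$. The letter $C$ stands for constants depending only on $N$. We regard $M$ as a subspace of $H=L^2(M,h)$, with $(x\mid y)=h(x^*y)$ and $Jx=x^*$. We write $\|\cdot\|_2$ for Hilbert space norms, $\|\cdot\|$ for operator norms, and $\|X\|_\HS=\Tr(X^*X)^{1/2}$ for matrices. The $*$-algebra generated by the $u_{i,j}$ is denoted $\Mm$.

\bigskip

We recall the corepresentation theory of $\FO_N$ \cite{Ban96}, with the conventions of \cite[Section~1]{VW24}. Let $(e_i)_i$ be the canonical basis of $H_1=\CC^N$ and $t=\sum_i e_i\otimes e_i$. The irreducible corepresentations $u_n$, $n\in\NN$, act on the ranges $H_n\subset H_1^{\otimes n}$ of the Jones--Wenzl projections $P_n$, and $u_k\otimes u_l$ is the sum of the $u_{k+l-2a}$ for $0\leq a\leq\min(k,l)$. We have $P_{a+b}\leq P_a\otimes P_b$, and we view $B(H_n)$ as a corner of $B(H_1^{\otimes n})$. The dimensions $d_n=\dim H_n=q^{-n}(1-q^{2n+2})/(1-q^2)$ satisfy $Nd_n=d_{n+1}+d_{n-1}$, where $d_{-1}=0$. We put
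\begin{equation}\label{eq_phi}
  \varphi_n=\frac{d_{n-1}}{d_n},\qquad \theta_n=\frac{d_{n-1}}{d_{n+1}},\qquad\text{so that}\quad 0\leq q-\varphi_n\leq q^{2n+1},\quad \theta_n\leq q^2,\quad\theta_n\to q^2.
\end{equation}
Wenzl's recursion relation \cite{Wzl87} reads, for $n\geq 1$:
\begin{equation}\label{eq_wenzl}
  P_{n+1}=\id_1\otimes P_n-\varphi_n(\id_1\otimes P_n)(tt^*\otimes\id_{n-1})(\id_1\otimes P_n).
\end{equation}

For $X\in B(H_n)$ put $u_n(X)=(\id\otimes\Tr)(u_n(1\otimes X))\in\Mm$. We have $\|u_n(X)\|_2^2=d_n^{-1}\|X\|_\HS^2$. The spaces $u_n(B(H_n))$ are mutually orthogonal, are stable under $J$, and span $\Mm$. Let $p_n$ be the orthogonal projection onto $u_n(B(H_n))$. The characters $\chi_n=u_n(P_n)$ form an orthonormal basis of $L^2(A)$, and $\chi_1\chi_n=\chi_{n+1}+\chi_{n-1}$ for $n\geq 1$. The distribution $\sigma$ of $\chi_1$ is the semicircle law on $[-2,2]$, and we identify $A$ with $L^\infty(\sigma)$.

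We use three known estimates. The first is \cite[Lemma~A.4]{VV07}.

\begin{lemma}\label{lem_VV}
  For all $a,b,c\in\NN$ we have $\|(P_{a+b}\otimes\id_c)(\id_a\otimes P_{b+c})-P_{a+b+c}\|\leq Cq^b$.
\end{lemma}

The second is the content of the proof of Property RD in \cite[Lemma~4.8 and Theorem~4.9]{Ver07}; in this form see \cite[Lemmata~1.4 and~1.5]{VW24}. Let $t_a\in H_a\otimes H_a$ be the canonical fixed vector, of norm $\sqrt{d_a}$. For $m=k+l-2a$ with $0\leq a\leq\min(k,l)$, and $X\in B(H_1^{\otimes k})$, $Y\in B(H_1^{\otimes l})$, put
\begin{displaymath}
  X*Y=(\id_{k-a}\otimes t_a^*\otimes\id_{l-a})(X\otimes Y)(\id_{k-a}\otimes t_a\otimes\id_{l-a}),\qquad X\star Y=P_m(X*Y)P_m.
\end{displaymath}

\begin{lemma}\label{lem_RD}
  We have $\|X*Y\|_\HS\leq\|X\|_\HS\|Y\|_\HS$. There is a number $0<\kappa\leq Cq^{a/2}$, depending only on $N,k,l,m$, such that $p_m(u_k(X)u_l(Y))=\kappa^2u_m(X\star Y)$ for all $X\in B(H_k)$, $Y\in B(H_l)$.
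\end{lemma}

Since $\kappa^2(d_kd_l/d_m)^{1/2}\leq C$, it follows that for $x\in p_kH$ and $y\in p_lH$:
\begin{equation}\label{eq_RD}
  \|p_m(xy)\|_2\leq C\|x\|_2\|y\|_2,\qquad \|x\|\leq C(k+1)\|x\|_2.
\end{equation}

For the third estimate, we call \emph{partition of mesh at most $\delta$} a finite family of projections $f_i\in A$ with sum $1$ and $h(f_i)\leq\delta$.

\begin{lemma}\label{lem_coarse}
  Let $x\in A^\bot\cap M$ and $\epsilon>0$. There is $\delta>0$ such that $\|\sum_i f_ixf_i\|_2\leq\epsilon$ for all partitions of mesh at most $\delta$.
\end{lemma}

\begin{proof}
  For $N\geq 3$ the $A,A$-bimodule $H\ominus L^2(A)$ is a multiple of $L^2(A)\otimes L^2(A)$, see \cite[Theorem~5.10]{FV16} and \cite[Corollary~2.13]{VW24}. So the finite measure $E\times F\mapsto\|1_Ex1_F\|_2^2$ is absolutely continuous with respect to $\sigma\otimes\sigma$. If $f_i=1_{E_i}$, it gives mass $\|\sum f_ixf_i\|_2^2$ to the set $\bigcup E_i\times E_i$, whose $\sigma\otimes\sigma$-measure is at most $\delta$.
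\end{proof}

Finally, the Hilbert space ultrapower of $H$ splits as $H^\omega=H\oplus H_\infty$, where $H_\infty$ consists of the classes of sequences tending weakly to $0$ along $\omega$. Bounded operators on $H$ act on $H^\omega$, with the same notation, and preserve this decomposition. Compact operators vanish on $H_\infty$. We view $M^\omega$ as a subspace of $H^\omega$. By Kaplansky's theorem, each element of $M^\omega$ is represented by a sequence in $\Mm$ which is bounded in operator norm.

\section{The Creation Operator}
\label{sec_creation}

Define $s_i:H_n\to H_{n+1}$ by $s_i\zeta=P_{n+1}(e_i\otimes\zeta)$. These are the creation operators of the Temperley--Lieb subproduct system, and the relations~\eqref{eq_s} below are known, see \cite{HN24}. On $H_n$ we have $s_i^*=e_i^*\otimes\id$ and $s_is_j^*=P_n(e_ie_j^*\otimes\id)P_n$ for $n\geq 1$, while $s_i^*=0$ on $H_0$. Compressing~\eqref{eq_wenzl} by $e_i^*\otimes\id$ and $e_j\otimes\id$, we obtain on $H_n$:
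\begin{equation}\label{eq_s}
  s_i^*s_j=\delta_{i,j}-\varphi_ns_is_j^*,\qquad \sum_i s_is_i^*=\delta_{n>0},\qquad \sum_i s_i^*s_i=\frac{d_{n+1}}{d_n}.
\end{equation}

\begin{notation}
  For $g\in\ZZ$ let $\Hh_g$ be the Hilbert direct sum of the spaces $B(H_n,H_{n+g})$, where the summand of index $n$ carries the scalar product $d_n^{-1}\Tr(X^*Y)$. We identify $\Hh_0$ with $H$ through the maps $u_n$.
\end{notation}

Composition with $s_i$ or $s_i^*$, on either side, defines bounded maps between the spaces $\Hh_g$. The adjoint of $X\mapsto s_iX$ is $Y\mapsto s_i^*Y$. The adjoint of $X\mapsto Xs_i^*$ sends an operator $Y$ with source $H_n$ to $\varphi_nYs_i$.

Since $u_{i,j}=u_1(e_je_i^*)$, the component of $u_{i,j}u_n(X)$ in $p_{n+1}H$ is $u_{n+1}(s_jXs_i^*)$. As $u_{i,j}$ is self-adjoint and changes the length by $\pm1$, its action on $X\in B(H_n)\subset H$ is
\begin{equation}\label{eq_generators}
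  u_{i,j}\cdot X=s_jXs_i^*+\varphi_ns_j^*Xs_i.
\end{equation}

\begin{notation}
  We put $L=\sum_n p_{n+1}\chi_1p_n$, $K=LL^*$, $D=1-K$ and $\theta=\sum_n\theta_np_n$. We also put $L'=JLJ$ and $K'=JKJ$.
\end{notation}

Thus $L+L^*$ and $L'+L'^*$ are the left and right multiplications by $\chi_1$. The operators $K$, $K'$, $D$ commute with all $p_n$. For $X\in B(H_n)$ we have
\begin{equation}\label{eq_L}
  LX=\sum_i s_iXs_i^*,\qquad L^*X=\varphi_n\sum_i s_i^*Xs_i,\qquad KX=\varphi_n\sum_{i,j}s_is_j^*Xs_js_i^*.
\end{equation}

\begin{proposition}\label{prp_oscillator}
  We have $1-L^*L=\theta D$. Moreover $\|L\|\leq 1$, $0\leq D\leq 1$, and
  \begin{equation}\label{eq_oscillator}
    DL=L\theta D,\qquad [\chi_1,L]=(1-\theta)D\geq(1-q^2)D.
  \end{equation}
\end{proposition}

\begin{proof}
  For $X\in B(H_n)$, Equations~\eqref{eq_s} and~\eqref{eq_L} give
  \begin{align*}
    L^*LX&=\frac{d_n}{d_{n+1}}\sum_{i,j}(\delta_{i,j}-\varphi_ns_is_j^*)X(\delta_{i,j}-\varphi_ns_js_i^*)\\
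    &=\frac{d_n}{d_{n+1}}\big((N-2\varphi_n)X+\varphi_nKX\big)=(1-\theta_n)X+\theta_nKX.
  \end{align*}
  This is the first identity. If $D\geq 0$ on $p_nH$, it shows that $L$ is contractive on $p_nH$, whence $D\geq 0$ on $p_{n+1}H$. Since $D=1$ on $p_0H$, induction gives $\|L\|\leq 1$ and $0\leq D\leq 1$. Finally $DL=L(1-L^*L)$ and $[\chi_1,L]=L^*L-LL^*$.
\end{proof}

\begin{corollary}\label{crl_kernel}
  The kernel of $D$ in $H$ is $L^2(A)\ominus\CC1$.
\end{corollary}

\begin{proof}
  We have $L\chi_n=\chi_{n+1}$ and $L^*\chi_{n+1}=\chi_n$, so $D\chi_n=0$ for $n\geq 1$. Conversely let $x\in p_nH\cap\ker D$, so that $n\geq 1$. Then $x'=L^*x$ satisfies $Lx'=x$ and $L^*Lx'=x'$, hence $\theta_{n-1}Dx'=0$. If $n\geq 2$ this means $Dx'=0$. By induction $x\in\CC L^n1=\CC\chi_n$.
\end{proof}

The next corollary is an instance of the Putnam--Kato argument \cite{Put67,Kat68}.

\begin{corollary}\label{crl_smooth}
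  For every $\epsilon>0$ there is $\delta>0$ such that $\|fDf\|\leq\epsilon$ for all projections $f\in A$ with $h(f)\leq\delta$.
\end{corollary}

\begin{proof}
  Let $I$ be an interval with center $c$ and length $|I|$, and $f=1_I(\chi_1)$. The operator $f[\chi_1,L]f=[(\chi_1-c)f,fLf]$ has norm at most $|I|$. By~\eqref{eq_oscillator} we get $\|D^{1/2}fD^{1/2}\|=\|fDf\|\leq 2|I|$. Covering a Borel set $E\subset[-2,2]$ by countably many intervals and adding up, we obtain $D^{1/2}1_E(\chi_1)D^{1/2}\leq 2|E|$, where $|E|$ is the Lebesgue measure. It remains to note that the Lebesgue measure on $[-2,2]$ is absolutely continuous with respect to $\sigma$.
\end{proof}

\section{A Compression Property}
\label{sec_compression}

\begin{notation}
  We put $\Ee_\infty=\{\xi\in H_\infty\mid D\xi=0\}$ and $\Ee=L^2(A)\oplus\Ee_\infty\subset H^\omega$.
\end{notation}

By Corollary~\ref{crl_kernel}, $\Ee$ is the sum of $\CC1$ and of the kernel of $D$ in $H^\omega$. In particular it contains $A^\omega$. On $H_\infty$ we have $\theta=q^2$, so that $1-L^*L=q^2D$, $DL=q^2LD$ and $L^*D=q^2DL^*$. Hence $\Ee_\infty$ is stable under $L$ and $L^*$, and $L$ restricts to a unitary $v\in B(\Ee_\infty)$.

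Our goal in this section is to show that every element of $\Mm$ compresses on $\Ee_\infty$ to a Laurent polynomial in $v$. The computations take place in the ultrapowers of the spaces $\Hh_g$ and involve only weakly null sequences, so $\varphi_n$ can be replaced by its limit $q$. The \emph{degree} of a word $\gamma$ in the letters $s_i$, $s_i^*$ is the number of unstarred letters minus the number of starred ones.

\begin{lemma}\label{lem_exchange}
  For $\xi\in\Ee_\infty$ and a word $\gamma$ of degree $g$ we have $\gamma\xi=(v^g\xi)\gamma$.
\end{lemma}

\begin{proof}
  Let $X\in B(H_n)$ and $X'=LX$. By~\eqref{eq_s} and~\eqref{eq_L},
  \begin{displaymath}
    \sum_i\|X's_i\|_2^2=\sum_i(X's_i\mid s_iX)=\frac{d_{n+1}}{d_n}\|X'\|_2^2,\qquad \sum_i\|s_iX\|_2^2=\frac{d_{n+1}}{d_n}\|X\|_2^2.
  \end{displaymath}
  Hence $\sum_i\|X's_i-s_iX\|_2^2=(d_{n+1}/d_n)(\|X\|_2^2-\|X'\|_2^2)$. Applying this to the matrix $X^*$ and taking adjoints gives $\sum_i\|s_i^*X'-Xs_i^*\|_2^2=\|X\|_2^2-\|X'\|_2^2$. Summing over $n$, we see that for $\xi\in H$ both $\|(L\xi)s_i-s_i\xi\|_2^2$ and $\|s_i^*(L\xi)-\xi s_i^*\|_2^2$ are at most $N(\|\xi\|_2^2-\|L\xi\|_2^2)$. These bounds pass to $H^\omega$. For $\xi\in\Ee_\infty$ they give $s_i\xi=(v\xi)s_i$ and $s_i^*\xi=(v^{-1}\xi)s_i^*$, and we conclude by induction on the length of $\gamma$.
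\end{proof}

For a word $\gamma$ of degree $0$, let $T(\gamma)\in B(\Ee_\infty)$ be the compression of the map $\eta\mapsto\gamma\eta$.

\begin{lemma}\label{lem_scalar}
  The operators $T(\gamma)$ are scalar.
\end{lemma}

\begin{proof}
  If $\gamma'$ has degree $-1$ and $\xi,\eta\in\Ee_\infty$, Lemma~\ref{lem_exchange} yields
  \begin{displaymath}
    (\xi\mid s_i\gamma'\eta)=((v^{-1}\xi)s_i^*\mid\gamma'\eta)=q\,(v^{-1}\xi\mid\gamma'\eta s_i)=q\,(v^{-1}\xi\mid\gamma's_i(v^{-1}\eta)).
  \end{displaymath}
  Thus $T(s_i\gamma')=q\,vT(\gamma's_i)v^{-1}$.

  The lemma is clear for the empty word. Assume that it holds in lengths less than $2n$, and let $\Delta$ be the largest distance from $T(\gamma)$ to $\CC\id$ among the finitely many words of degree $0$ and length $2n$. The relation $s_i^*s_j=\delta_{i,j}-qs_is_j^*$ allows us to move all starred letters to the right. Up to shorter words of degree $0$, each such $\gamma$ therefore acts as $(-q)^k s_i\gamma'$, for some $k\geq 0$ and some word $s_i\gamma'$ of length $2n$. The formula above now gives $\Delta\leq q\Delta$, so $\Delta=0$.
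\end{proof}

\begin{proposition}\label{prp_ping}
  If $y\in A^\bot\cap M$ and $w\in\Ee\cap M^\omega$, then $yw\perp\Ee$.
\end{proposition}

\begin{proof}
  The space $A^\bot\cap\Mm$ is dense in $H\ominus L^2(A)$, and $\|yw\|_2\leq\|y\|_2\|w\|$. So we may assume $y\in\Mm$. Since $y$ preserves $H$ and $H_\infty$, and $yL^2(A)\perp L^2(A)$, it suffices to show that the compression of $y$ to $\Ee_\infty$ vanishes.

  By~\eqref{eq_generators}, $y$ acts on $H_\infty$ as a linear combination of maps $\eta\mapsto\gamma\eta\gamma'$, where $\gamma$, $\gamma'$ are words of opposite degrees $g$, $-g$. For $\eta\in\Ee_\infty$, Lemma~\ref{lem_exchange} gives $\gamma\eta\gamma'=\gamma\gamma'(v^g\eta)$. By Lemma~\ref{lem_scalar} the compression of $y$ is then a finite sum $\sum_g\lambda_gv^g$ with $\lambda_g\in\CC$. To find the coefficients, consider $\xi=(\chi_r)_r\in\Ee_\infty$. The vectors $v^g\xi=(\chi_{r+g})_r$ are orthonormal, hence
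  \begin{displaymath}
    \lambda_g=(v^g\xi\mid y\xi)=\lim_{r\to\omega}h(y\chi_r\chi_{r+g})=0.\qedhere
  \end{displaymath}
\end{proof}

\section{Stability under Products}
\label{sec_products}

We first quantify the fact that $K$ essentially acts on the first letters of a word. In the next lemma, $k-a$ counts the letters of $x$ that survive in the product.

\begin{lemma}\label{lem_local}
  Let $x\in p_kH$, $y\in p_lH$, and $m=k+l-2a$ with $0\leq a\leq\min(k,l)$. For all $j\geq 1$,
  \begin{displaymath}
    \|p_m\big(K^j(xy)-K^j(x)y\big)\|_2\leq Cjq^{k-a}\|x\|_2\|y\|_2.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Since $K$ is a contraction commuting with all $p_n$, a telescoping sum reduces the statement to $j=1$. Put $b=k-a$. The case $b=0$ follows from~\eqref{eq_RD}, so assume $b\geq 1$.

  Write $x=u_k(X)$, $y=u_l(Y)$. Fix indices $i$, $i'$ and put $S=s_is_{i'}^*$ and $E=e_ie_{i'}^*\otimes\id$, so that $S=P_nEP_n$ on $H_n$. We claim that
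  \begin{equation}\label{eq_local}
    \|S(X\star Y)-(SX)\star Y\|_\HS\leq Cq^b\|X\|_\HS\|Y\|_\HS.
  \end{equation}
  We compare both terms with $(EX)\star Y$. We use that an operator acting on the first $b$ legs can be moved from the left of $X$ to the left of $X*Y$.

  In $S(X\star Y)=P_mEP_m(X*Y)P_m$, replace the middle $P_m$ by $(\id_1\otimes P_{m-1})(P_b\otimes\id)$. The first factor commutes with $E$ and is absorbed by the leftmost $P_m$, and the second is absorbed by $X$. What remains is $(EX)\star Y$.

  In $(SX)\star Y=(P_kEX)\star Y$, replace $P_k$ by $(P_b\otimes\id)(\id_1\otimes P_{k-1})$. The second factor commutes with $E$ and is absorbed by $X$, and the first is absorbed by $P_m$. We find $(EX)\star Y$ again. By Lemmata~\ref{lem_VV} and~\ref{lem_RD}, each replacement costs at most $Cq^b\|X\|_\HS\|Y\|_\HS$. This proves~\eqref{eq_local}.

  As $(X\star Y)^*=X^*\star Y^*$, the same estimate holds for right multiplication by $S^*$. Moreover $|\varphi_m-\varphi_k|\leq q^b$ by~\eqref{eq_phi}, because $k,m\geq b$. The formula for $K$ in~\eqref{eq_L} then gives
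  \begin{displaymath}
    \|K(X\star Y)-(KX)\star Y\|_\HS\leq Cq^b\|X\|_\HS\|Y\|_\HS.
  \end{displaymath}
  We conclude by Lemma~\ref{lem_RD} and the bound $\kappa^2(d_kd_l/d_m)^{1/2}\leq C$.
\end{proof}

Taking $y=\chi_1$ in the lemma, and recalling that $K'=L'L'^*$, we obtain
\begin{equation}\label{eq_commutators}
  \|[K,L']p_k\|\leq Cq^k,\qquad\|[K,L'^*]p_k\|\leq Cq^k,\qquad\|[K,K']p_k\|\leq Cq^k.
\end{equation}

\begin{notation}
  For $x,y,z\in\Mm$ and $j\geq 1$ we put
  \begin{displaymath}
    \Lambda(x,y,z)=(z\mid K(xy)-K(x)y),\qquad \Omega_j(x,y,z)=\Lambda(x,K^jy,z)-\Lambda(K'^jx,y,z).
  \end{displaymath}
\end{notation}

The form $\Lambda$ is bounded as soon as two of its arguments are bounded in operator norm. Indeed, writing $\Lambda(x,y,z)=(Kz\mid xy)-h(z^*K(x)y)$ we see that
\begin{equation}\label{eq_Lambda}
  |\Lambda(x,y,z)|\leq 2\|x\|_2\|y\|\|z\|_2\qquad\text{and}\qquad|\Lambda(x,y,z)|\leq 2\|x\|\|y\|_2\|z\|.
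\end{equation}
The form $\Omega_j$ satisfies a much stronger estimate, since it is small both when many letters of $x$ survive and when many are cancelled.

\begin{lemma}\label{lem_cotlar}
  For $x,y,z\in\Mm$ we have
  \begin{displaymath}
    |\Omega_j(x,y,z)|\leq Cj\,\|y\|_2\|z\|_2\sum_k(k+1)q^{k/2}\|p_kx\|_2.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Assume first that $x\in p_kH$, $y\in p_lH$, $z\in p_mH$ are unit vectors. All terms vanish unless $m=k+l-2a$ with $0\leq a\leq\min(k,l)$. Lemma~\ref{lem_local}, applied to the two terms defining $\Omega_j$, gives $|\Omega_j(x,y,z)|\leq Cq^{k-a}$.

  For a second bound, put $\Gamma(x,y,z)=(z\mid xK^j(y)-K'^j(x)y)$. Since $h$ is a trace and $K'^j(x)^*=K^j(x^*)$, we have
  \begin{displaymath}
    \Gamma(x,y,z)=(x^*\mid K^j(y)z^*-K^j(yz^*)).
  \end{displaymath}
  We apply Lemma~\ref{lem_local} to the product $yz^*$. As $k=l+m-2(l-a)$, it gives $|\Gamma(x,y,z)|\leq Cjq^a$. Expanding the definitions, we find
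  \begin{displaymath}
    \Omega_j(x,y,z)=\Gamma(x,y,Kz)-\Gamma(Kx,y,z)+(z\mid[K,K'^j](x)\,y).
  \end{displaymath}
  The last term is at most $Cjq^k$ by~\eqref{eq_commutators} and~\eqref{eq_RD}. Hence $|\Omega_j(x,y,z)|\leq Cjq^a$.

  One of $a$ and $k-a$ is at least $k/2$, so $|\Omega_j(x,y,z)|\leq Cjq^{k/2}$. For general $x,y,z$, decompose into homogeneous components. For fixed $k$ the difference $m-l$ takes at most $k+1$ values, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prp_pong}
  Let $z,w\in M^\omega$. If $z,z^*\in\Ee_\infty$ and $w\perp\Ee$, then $zw\in\Ee$.
\end{proposition}

\begin{proof}
  Represent $z$, $w$ by sequences $(z_r)$, $(w_r)$ in $\Mm$ that are bounded in operator norm, and put $\eta_r=z_rw_r$. For each $j$,
  \begin{displaymath}
    \Lambda(z_r,w_r,\eta_r)=\Lambda(z_r-K'^jz_r,w_r,\eta_r)+\Lambda(z_r,K^jw_r,\eta_r)-\Omega_j(z_r,w_r,\eta_r).
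  \end{displaymath}
  Since $Kz^*=z^*$ we have $K'z=z$, so the first term tends to $0$ along $\omega$ by the first bound in~\eqref{eq_Lambda}. The third term tends to $0$ by Lemma~\ref{lem_cotlar}, because $\|p_kz_r\|_2\to_\omega0$ for each $k$. The second bound in~\eqref{eq_Lambda} thus gives
  \begin{displaymath}
    \lim_{r\to\omega}|\Lambda(z_r,w_r,\eta_r)|\leq 2\sup_r\big(\|z_r\|\|\eta_r\|\big)\,\|K^jw\|_2.
  \end{displaymath}
  On $H^\omega$ the operator $K$ is a positive contraction, and $w$ is orthogonal to its fixed vectors. Hence $K^jw\to0$ as $j\to\infty$, and the limit on the left is $0$. Since $Kz=z$, this means
  \begin{displaymath}
    (zw\mid K(zw))=\lim_{r\to\omega}(\eta_r\mid K(z_r)w_r)=\|zw\|_2^2.
  \end{displaymath}
  As $D\geq 0$, we conclude that $D(zw)=0$.
\end{proof}

\section{Localization of Commutants}
\label{sec_loc}

If $D$ commuted with the right action of $A$, the inclusion $B'\cap M^\omega\subset\Ee$ would follow at once from Corollary~\ref{crl_smooth}. We therefore compare $D$ with an operator that does commute with this action, constructed as in Kato's theory of smooth perturbations \cite{Kat66}.

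\begin{notation}
  For $z\in M$ we put $\nu_n(z)=\sum_x\|E_A(x^*z)\|_2^2$, where $x$ runs over a fixed orthonormal basis of $p_nH$.
\end{notation}

We have
\begin{equation}\label{eq_nu}
  \nu_n(z)\leq C(n+1)^2\|z\|_2^2.
\end{equation}
Indeed, for a unit vector $x\in p_nH$, the Kadison--Schwarz inequality and~\eqref{eq_RD} give $|E_A(x^*z)|^2\leq C(n+1)^2E_A(z^*z)$ in $L^\infty(\sigma)$. The pointwise supremum of the left-hand side over a countable dense set of unit vectors is almost everywhere the sum of the $|E_A(x^*z)|^2$ over the basis. Integrating gives~\eqref{eq_nu}.

\begin{lemma}\label{lem_wave}
  There is an operator $D_+\in B(H)$, commuting with the right action of $A$, such that $\|fD_+f\|\leq\|fDf\|$ for all projections $f\in A$ and
  \begin{displaymath}
    |(z\mid(D-D_+)z)|\leq C\sum_nq^n\nu_n(z)\qquad\text{for all $z\in M$.}
  \end{displaymath}
\end{lemma}

\begin{proof}
  For $\tau\in\RR$ let $U_\tau$ be the right multiplication by $e^{i\tau\chi_1}$, and $D_\tau=U_\tau^*DU_\tau$. The commutator of $D$ with $L'+L'^*$ maps $p_nH$ to $p_{n-1}H\oplus p_{n+1}H$, with norm at most $Cq^n$ by~\eqref{eq_commutators}. Therefore
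  \begin{displaymath}
    \Big|\frac{d}{d\tau}(z\mid D_\tau z)\Big|\leq C\sum_nq^n\|p_nU_\tau z\|_2^2.
  \end{displaymath}
  For $x\in p_nH$, the function $\tau\mapsto(x\mid U_\tau z)$ is the Fourier transform of the measure $E_A(x^*z)\,d\sigma$. The density of $\sigma$ is at most $1/\pi$, so Plancherel's formula gives $\int|(x\mid U_\tau z)|^2d\tau\leq 2\|E_A(x^*z)\|_2^2$. Summing over a basis, $\int\|p_nU_\tau z\|_2^2\,d\tau\leq 2\nu_n(z)$.

  The derivative above is thus integrable, with integral at most $C\sum q^n\nu_n(z)$, which is finite by~\eqref{eq_nu}. By polarization and density, $D_\tau$ has a weak limit $D_+$ as $\tau\to+\infty$, and it satisfies the stated estimate. It commutes with all $U_\tau$, hence with the right action of $A$. Finally $fD_\tau f=U_\tau^*fDfU_\tau$, which gives the bound on $fD_+f$.
\end{proof}

\begin{proposition}\label{prp_loc}
  Let $B\subset A^\omega$ be diffuse. Then $B'\cap M^\omega\subset\Ee$.
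\end{proposition}

\begin{proof}
  Let $z\in B'\cap M^\omega$. The algebra $A^\omega$ is contained in both $\Ee$ and $B'\cap M^\omega$, so we may assume $E_{A^\omega}(z)=0$.

  Let $\delta>0$. Choose a finite partition of unity in $B$ into projections of trace less than $\delta$, and lift it to partitions $(f_{i,r})_i$ in $A$. These have mesh at most $\delta$ for $\omega$-almost all $r$. Starting from any representative of $z$ bounded by $\|z\|$, taking its block diagonal part and subtracting the expectation onto $A$, we get a representative $(z_r)$ such that
  \begin{displaymath}
    \|z_r\|\leq 2\|z\|,\qquad E_A(z_r)=0,\qquad z_r=\sum_if_{i,r}z_rf_{i,r}.
  \end{displaymath}

  Take $x\in M$ and put $x^\circ=x-E_A(x)$. Since $A$ is abelian, $E_A(x^*z_r)=E_A(\sum_if_{i,r}x^{\circ*}f_{i,r}z_r)$. Hence
  \begin{displaymath}
    \|E_{A^\omega}(x^*z)\|_2\leq 2\|z\|\lim_{r\to\omega}\Big\|\sum_if_{i,r}x^\circ f_{i,r}\Big\|_2.
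  \end{displaymath}
  The left-hand side does not depend on $\delta$, so it vanishes by Lemma~\ref{lem_coarse}. Thus $\nu_n(z_r)\to_\omega0$ for each $n$, whatever the representative. By~\eqref{eq_nu} and Lemma~\ref{lem_wave} it follows that $(z\mid Dz)=\lim_\omega(z_r\mid D_+z_r)$.

  Now $D_+$ commutes with right multiplication by $f_{i,r}$, and $z_rf_{i,r}=f_{i,r}z_rf_{i,r}$. Therefore
  \begin{displaymath}
    (z_r\mid D_+z_r)=\sum_i(z_rf_{i,r}\mid D_+(z_rf_{i,r}))\leq\max_i\|f_{i,r}Df_{i,r}\|\,\|z_r\|_2^2.
  \end{displaymath}
  Letting $\delta\to0$, Corollary~\ref{crl_smooth} gives $(z\mid Dz)=0$, that is, $Dz=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
  Put $P=B'\cap M^\omega$, which contains $A$. By Proposition~\ref{prp_loc} we have $P\subset\Ee=L^2(A)\oplus\Ee_\infty$. So if $z\in P$ is orthogonal to $A$, both $z$ and $z^*$ belong to $\Ee_\infty$.

  Consider a word $x=x_1\cdots x_n$ whose letters are taken alternately in $A^\bot\cap P$ and $A^\bot\cap M$. We claim that $x\in\Ee$ if $x_1$ is taken in $P$, and $x\perp\Ee$ if $x_1$ is taken in $M$. This is clear for $n=1$, and the induction step is given by Propositions~\ref{prp_pong} and~\ref{prp_ping} respectively.

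  If $x_1$ is taken in $M$, we get $E_A(x)=0$ because $A\subset\Ee$. If $x_1$ is taken in $P$ and $n\geq 2$, then for $a\in A$ we have $(a\mid x)=(x_1^*a\mid x_2\cdots x_n)=0$, because $x_1^*a\in P\subset\Ee$. This proves freeness over $A$. For the last assertion, take $B=A$ and $z=(z_r)_r$: we have $\lim_\omega(yz_r\mid z_ry)=h(E_A(z^*y^*zy))=0$.
\end{proof}

\section{Bounds on the Gram Matrix}
\label{sec_gram}

We recall the construction of \cite[Section~2]{VW24}. For $k\geq 1$, consider the operators $X\in B(H_k)$ whose partial traces over the first leg and over the last leg both vanish. The corresponding vectors $u_k(X)$ form the space $p_kH\cap\ker L^*\cap\ker L'^*$. Rotating the $2k$ legs of $X$ by one step defines a unitary of this space, and $W_k$ is an orthonormal basis of eigenvectors. Put $W=\bigsqcup_kW_k$, and for $w\in W_k$
\begin{displaymath}
  w_{i,j}=p_{i+k+j}(\chi_iw\chi_j)=L^iL'^jw,
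\end{displaymath}
with $w_{i,j}=0$ if $i<0$ or $j<0$. We use two results that are proved in \cite{VW24} for all $N\geq 3$.

First, the closed spans of the families $(w_{i,j})_{i,j}$, for $w\in W$, are mutually orthogonal and their sum is $H\ominus L^2(A)$ \cite[Propositions~2.9 and~2.12]{VW24}. Second, if $w\in W_k$ has eigenvalue $\mu$ and $n=i+k+j$, then by \cite[Proposition~5.1]{VW24}
\begin{gather}\label{eq_structure}
  L^*w_{i,j}=(1-A^n_j)w_{i-1,j}+B^n_jw_{i,j-1}+C^n_jw_{i+1,j-2},\qquad\text{where}\\
  \nonumber A^n_j=\frac{d_{j+k}d_{j+k-1}}{d_nd_{n-1}},\qquad B^n_j=2(-1)^k\Re(\mu)\frac{d_{j+k-1}d_{j-1}}{d_nd_{n-1}},\qquad C^n_j=-\frac{d_{j-1}d_{j-2}}{d_nd_{n-1}},
\end{gather}
and dimensions with a negative index are $0$.

We shall orthogonalize the family $(w_{i,j})$ along the Wold decomposition of $L$, and check that the change of basis is close to the identity.

\begin{lemma}\label{lem_wold}
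  Let $\xi\in p_nH\cap\ker L^*$. Then $L^*L^{i+1}\xi\in\CC L^i\xi$ and $\frac45\|\xi\|_2^2\leq\|L^i\xi\|_2^2\leq\|\xi\|_2^2$ for all $i$. The same holds with $L'$ in place of $L$.
\end{lemma}

\begin{proof}
  We have $D\xi=\xi$, so $DL^i\xi=\theta_n\cdots\theta_{n+i-1}L^i\xi$ by~\eqref{eq_oscillator}. Proposition~\ref{prp_oscillator} then gives $L^*L^{i+1}\xi=(1-\theta_n\cdots\theta_{n+i})L^i\xi$. The norm estimate follows from $\prod_{i\geq 1}(1-q^{2i})\geq 1-q^2/(1-q^2)\geq\frac45$. For $L'$, conjugate by $J$.
\end{proof}

\begin{lemma}\label{lem_triangular}
  Fix $w\in W_k$. There are scalars $c_{j,i}$, $0\leq i\leq j$, with $c_{j,0}=1$, such that the vectors $\xi_j=\sum_{i=0}^jc_{j,i}w_{i,j-i}$ belong to $\ker L^*$, and $\sum_{i\geq 1}\sup_j|c_{j,i}|\leq\frac12$.
\end{lemma}

\begin{proof}
  Put $n=k+j$ and $c_{j,-1}=0$. By~\eqref{eq_structure}, we have $L^*\xi_j=0$ provided that
  \begin{displaymath}
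    (1-A^n_{j-i-1})c_{j,i+1}+B^n_{j-i}c_{j,i}+C^n_{j-i+1}c_{j,i-1}=0\qquad\text{for $0\leq i\leq j-1$.}
  \end{displaymath}
  Since $d_a/d_b\leq q^{b-a}$ for $a\leq b$, and $k\geq 1$, we have
  \begin{displaymath}
    0\leq A^n_{j-i-1}\leq q^{2i+2},\qquad|B^n_{j-i}|\leq 2q^{k+2i+1}\leq 2q^{2i+2},\qquad|C^n_{j-i+1}|\leq q^{2k+2i}\leq q^{2i+2}.
  \end{displaymath}
  In particular the equations determine the $c_{j,i}$ recursively. The numbers $m_i=\sup_{j\geq i}|c_{j,i}|$, with $m_{-1}=0$, satisfy
  \begin{displaymath}
    m_{i+1}\leq\frac{q^{2i+2}}{1-q^{2i+2}}(2m_i+m_{i-1}).
  \end{displaymath}
  As $q^2<\frac16$ and $m_0=1$, this gives $m_1\leq\frac25$ and $m_{i+1}\leq\frac1{35}(2m_i+m_{i-1})$ for $i\geq 1$. Any partial sum $S$ of $\sum_{i\geq 1}m_i$ therefore satisfies $S\leq\frac25+\frac1{35}(3S+1)$, that is, $S\leq\frac{15}{32}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_riesz}]
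  The Gram matrix is block diagonal with respect to $w$ and to $i+j$. So we fix $w\in W_k$ and $m\in\NN$, and consider the Gram matrix $G_m$ of the vectors $w_{m-j,j}$, $0\leq j\leq m$.

  The difference $\xi_j-w_{0,j}$ lies in the range of $L$, so $\xi_j$ is the orthogonal projection of $w_{0,j}$ onto $\ker L^*$ and $\|\xi_j\|_2\leq 1$. On the other hand $\|w_{i,j}\|_2\leq 1$ for all $i,j$, and $\|w_{0,j}\|_2\geq\sqrt{4/5}\geq\frac78$ by Lemma~\ref{lem_wold} applied to $L'$. Hence $\|\xi_j\|_2\geq\frac78-\frac12=\frac38$.

  By Lemma~\ref{lem_wold} again, the vectors $L^{m-j}\xi_j$, $0\leq j\leq m$, are pairwise orthogonal, with squared norms between $\frac45\cdot\frac9{64}=\frac9{80}$ and $1$. Moreover
  \begin{displaymath}
    L^{m-j}\xi_j=\sum_{i=0}^jc_{j,i}\,w_{m-j+i,j-i}.
  \end{displaymath}
  The triangular matrix $R$ with entries $R_{j-i,j}=c_{j,i}$ thus satisfies $\frac9{80}\leq R^*G_mR\leq 1$. Bounding each of its diagonals separately, Lemma~\ref{lem_triangular} gives $\|R-1\|\leq\frac12$. So $\|R\|\leq\frac32$ and $\|R^{-1}\|\leq 2$, and we conclude that $\frac1{20}\leq G_m\leq 4$.
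\end{proof}

\begin{thebibliography}{CFRW10}

\bibitem[ACFI26]{ACFI26}
J.~F. Ariza Mej\'ia, I.~Chifan, A.~Fern\'andez Quero, and A.~Ioana.
Amenable absorption in von Neumann algebras of hyperbolic groups.
arXiv:2606.10105, 2026.

\bibitem[Ban96]{Ban96}
T.~Banica.
Th\'eorie des repr\'esentations du groupe quantique compact libre ${\rm O}(n)$.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 322(3):241--244, 1996.

\bibitem[Ban97]{Ban97}
T.~Banica.
Le groupe quantique compact libre ${\rm U}(n)$.
{\em Comm. Math. Phys.}, 190(1):143--172, 1997.

\bibitem[BC15]{BC15}
R.~Boutonnet and A.~Carderi.
Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups.
{\em Geom. Funct. Anal.}, 25(6):1688--1705, 2015.

\bibitem[BV18]{BV18}
M.~Brannan and R.~Vergnioux.
Orthogonal free quantum group factors are strongly 1-bounded.
{\em Adv. Math.}, 329:133--156, 2018.

\bibitem[CFRW10]{CFRW10}
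J.~Cameron, J.~Fang, M.~Ravichandran, and S.~White.
The radial masa in a free group factor is maximal injective.
{\em J. Lond. Math. Soc. (2)}, 82(3):787--809, 2010.

\bibitem[Con76]{Con76}
A.~Connes.
Classification of injective factors.
{\em Ann. of Math. (2)}, 104(1):73--115, 1976.

\bibitem[FV16]{FV16}
A.~Freslon and R.~Vergnioux.
The radial MASA in free orthogonal quantum groups.
{\em J. Funct. Anal.}, 271(10):2776--2807, 2016.

\bibitem[HI23]{HI23}
C.~Houdayer and A.~Ioana.
Asymptotic freeness in tracial ultraproducts.
arXiv:2309.15029, 2023.

\bibitem[HN24]{HN24}
E.~Habbestad and S.~Neshveyev.
Subproduct systems with quantum group symmetry.
{\em J. Noncommut. Geom.}, 18(1):93--121, 2024.

\bibitem[Hou15]{Hou15}
C.~Houdayer.
Gamma stability in free product von Neumann algebras.
{\em Comm. Math. Phys.}, 336(2):831--851, 2015.

\bibitem[Kat66]{Kat66}
T.~Kato.
Wave operators and similarity for some non-selfadjoint operators.
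{\em Math. Ann.}, 162:258--279, 1966.

\bibitem[Kat68]{Kat68}
T.~Kato.
Smooth operators and commutators.
{\em Studia Math.}, 31:535--546, 1968.

\bibitem[MR17]{MR17}
T.~Mei and \'E.~Ricard.
Free Hilbert transforms.
{\em Duke Math. J.}, 166(11):2153--2182, 2017.

\bibitem[Pop83]{Pop83}
S.~Popa.
Maximal injective subalgebras in factors associated with free groups.
{\em Adv. in Math.}, 50(1):27--48, 1983.

\bibitem[Put67]{Put67}
C.~R. Putnam.
{\em Commutation properties of Hilbert space operators and related topics}.
Springer, 1967.

\bibitem[Shl26]{Shl26}
D.~Shlyakhtenko.
On the isomorphism of semicircular algebras: free complementation in free group factors.
arXiv:2610.19590, 2026.

\bibitem[Ver07]{Ver07}
R.~Vergnioux.
The property of rapid decay for discrete quantum groups.
{\em J. Operator Theory}, 57(2):303--324, 2007.

\bibitem[VV07]{VV07}
S.~Vaes and R.~Vergnioux.
The boundary of universal discrete quantum groups, exactness, and factoriality.
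{\em Duke Math. J.}, 140(1):35--84, 2007.

\bibitem[VW24]{VW24}
R.~Vergnioux and X.~Wang.
Maximal amenability of the radial subalgebra in free quantum group factors.
arXiv:2401.07785, 2024.

\bibitem[Wan95]{Wan95}
S.~Wang.
Free products of compact quantum groups.
{\em Comm. Math. Phys.}, 167(3):671--692, 1995.

\bibitem[Wen16]{Wen16}
C.~Wen.
Maximal amenability and disjointness for the radial masa.
{\em J. Funct. Anal.}, 270(2):787--801, 2016.

\bibitem[Wzl87]{Wzl87}
H.~Wenzl.
On sequences of projections.
{\em C. R. Math. Rep. Acad. Sci. Canada}, 9(1):5--9, 1987.

\end{thebibliography}

\end{document}
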